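\documentclass[12pt,reqno,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\TT{\widetilde{T}}
\def\ZZ{\widetilde{Z}}
\def\PP{\widetilde{P}}
\def\JJ{\widetilde{J}}
\def\kk{\mathbf{k}}
\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\dep{\operatorname{dep}}
\def\up{{\uparrow}}
\def\sh{\mathbin{\sqcup\mkern-3mu\sqcup}}
\allowdisplaybreaks

\begin{document}

\title{Multiple $L$-values of level four, zigzag posets, and Entringer-type relations in every depth}
\author{Claude}
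\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaneko and Tsumura wrote single $T$- and $\TT$-values as sums of multiple $\TT$-values weighted by Entringer numbers.
We extend this relation to every index. The coefficients now count linear extensions of certain zigzag posets, and a power of $\pi$ appears as a factor.
We also prove that $\pi^{[r/4]}$ times any multiple $T$- or $\TT$-value of depth $r$ is a rational linear combination of multiple $\TT$-values whose weight exceeds their depth by at most~$r$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper takes up the study, begun by Kaneko and Tsumura \cite{KT1,KT2}, of the multiple $L$-values of levels two and four
\begin{align*}
T(k_1,\ldots,k_r)&=2^r\sum_{\substack{0<m_1<\cdots<m_r\\ m_j\equiv j\bmod 2}}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}\qquad(k_r\ge2),\\
\TT(k_1,\ldots,k_r)&=2^r\sum_{\substack{0<m_1<\cdots<m_r\\ m_j\equiv j\bmod 2}}\frac{(-1)^{(m_r-r)/2}}{m_1^{k_1}\cdots m_r^{k_r}}.
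\end{align*}
Our starting point is their relation \cite[Theorem~2.9]{KT2}
\begin{equation}\label{KT}
\sum_{j=1}^n\EE(n,j)\,\TT(\{1\}^{j-1},2,\{1\}^{n-j})=
\begin{cases}\TT(n+1)&(n\text{ odd}),\\ T(n+1)&(n\text{ even}),\end{cases}
\end{equation}
in which the Entringer number $\EE(n,j)$ is the number of permutations of $\{1,\ldots,n+1\}$ of the shape $j+1=\sigma_0>\sigma_1<\sigma_2>\cdots$.
Let us call the weight $k_1+\cdots+k_r$ minus the depth $r$ the \emph{co-depth}. Then \eqref{KT} turns a value of depth one into values of co-depth one.

The closest later work is that of Umezawa \cite[Theorems~1--5]{U2}. He found analogues of \eqref{KT}, involving Entringer numbers and Dumont permutations, for five families of depth two or three.
They concern $T(p,q)+\TT(p,q)$ with $q$ odd and the indices $(p,1,q)$, where in both cases $p$ is even or equal to $1$, and the indices $(p,2,q)$ with $p$ odd.
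His method also gives identities for general indices. These mix several values of the same depth with products, and he notes that they simplify only in special cases.
In \cite{U1} he expressed the $T$-values of height one by log-tangent integrals.

We treat all depths and all indices. In Section~\ref{sec:Ent} we attach posets to an index and add up the $\TT$-values read off from their linear extensions.
When $k_2,k_4,\ldots\ge2$, this sum is a single series over $m_1<m_2>m_3<\cdots$, multiplied by a power of $\pi/2$ (Theorem~\ref{thm:zigzag}).
For suitable indices in every depth the factor is absent and the coefficients count alternating permutations, just as in \eqref{KT} (Corollary~\ref{cor:alt}).
The same posets give a closed formula for every $T$- and $\TT$-value of depth $r$ in terms of $\TT$-values of co-depth at most $r$ (Theorem~\ref{thm:all}).

In Section~\ref{sec:depth} we ask which power of $\pi$ is needed if rational coefficients are allowed. We show that $\pi^{[r/4]}$ always suffices (Theorem~\ref{thm:dual}), so that no factor is needed for any index of depth at most three. Whether it can be dropped for $r\ge4$ is left open.

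Integrals over marked posets are due to Yamamoto \cite{Y}, and Theorem~\ref{thm:zigzag} is an integral-series identity in the spirit of \cite{KY}.
The link between zigzag polytopes and the sums $\sum(4m+1)^{-n}$ goes back to Beukers, Calabi and Kolk \cite{BCK}, and our use of alternating integral operators follows Elkies \cite{E}.

\section{Entringer-type relations for multiple $L$-values of level four}\label{sec:Ent}

\subsection{Definition}\label{subsec:def}

An index is a tuple $\kk=(k_1,\ldots,k_r)$ of positive integers. We write $|\kk|$ for its weight and $\dep\kk$ for its depth, and call it admissible if $k_r\ge2$.
Put $\kk\up=(k_1,\ldots,k_{r-1},k_r+1)$. Every nonempty index is reached from $(1)$ by a unique sequence of steps $\kk\to\kk\up$ and $\kk\to(\kk,1)$.
Throughout, $[\,\cdot\,]$ is the integer part and
\[ \varpi=\frac\pi2=\TT(1),\qquad \ell(\theta)=\log\tan\frac\theta2,\qquad \omega_x=\frac{d\theta}{\sin\theta}=d\ell,\qquad \omega_y=d\theta. \]

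We call a continuous function $f$ on $(0,\varpi]$ \emph{tame} if $f(\theta)=p(\ell(\theta))+O(\theta^\delta)$ as $\theta\to0$, for a polynomial $p$ and some $\delta>0$. We then put $f(0)=p(0)$, which is the limit at $0$ whenever that limit exists.
Tame functions form an algebra, $f\mapsto f(0)$ is a homomorphism, and the primitives of $f\omega_x$ and $f\omega_y$ are tame.
For a letter $e\in\{x,y\}$, let $U_ef$ be the primitive of $f\omega_e$ with $(U_ef)(0)=0$, and let $(D_ef)(\theta)=\int_\theta^\varpi f\omega_e$.
For a word $w=e_1\cdots e_n$ set
\[ I_w=U_{e_n}\cdots U_{e_1}1,\qquad I^*_w=D_{e_1}\cdots D_{e_n}1,\qquad \TT(w)=I_w(\varpi). \]
Both families $I_w$ and $I_w^*$ obey the shuffle product rule, as one sees by comparing derivatives and values at the endpoint.
If $t=\tan(\theta/2)$, then $\omega_x=dt/t$ and $\omega_y=2dt/(1+t^2)$. Hence the integral expression \cite[Proposition~2.1]{KT2} reads
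\[ \TT(k_1,\ldots,k_r)=\TT(yx^{k_1-1}\cdots yx^{k_r-1}), \]
and the co-depth is the number of letters $x$. Since $\TT(x)=\ell(\varpi)=0$, the usual shuffle regularization (see \cite{IKZ}) gives, for $n\ge1$,
\begin{equation}\label{reg}
\TT(x^n)=0,\qquad \TT(x^nyw)=(-1)^n\,\TT\bigl(y(x^n\sh w)\bigr).
\end{equation}
So for any word $w$ of length $k$ with $r$ letters $x$, the number $\TT(w)$ is an integral combination of $\TT$-values of weight $k$ and co-depth $r$.

We shall also use the functions
\[ A(\kk;z)=2^r\sum_{\substack{0<m_1<\cdots<m_r\\ m_j\equiv j\bmod 2}}\frac{z^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}},\qquad A(\emptyset;z)=1. \]
They satisfy (see \cite[\S2.1]{KT2})
\begin{equation}\label{dA}
\frac{d}{dz}A(\kk\up;z)=\frac{A(\kk;z)}{z},\qquad \frac{d}{dz}A(\kk,1;z)=\frac{2A(\kk;z)}{1-z^2},
\end{equation}
and so continue to the upper half plane. We have $A(\kk;i)=i^r\TT(\kk)$, $A(\kk;1)=T(\kk)$ for admissible $\kk$, and $A(1;e^{i\theta})=-\ell(\theta)+i\varpi$.

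Let $\mathbf A(z)$ be the series in non-commuting letters $a,b$ determined by
\[ d\mathbf A=\mathbf A\Bigl(a\,\frac{dz}z+b\,\frac{2\,dz}{1-z^2}\Bigr),\qquad \lim_{z\to0}e^{-a\log z}\mathbf A(z)=1. \]
Its coefficients obey the shuffle product rule, and that of $ba^{k_1-1}\cdots ba^{k_r-1}$ is $A(\kk;z)$.
The series $e^{-a\log z}\mathbf A(z)e^{-bA(1;z)}$ obeys the same rule, has the same coefficients for admissible $\kk$, and has no terms of degree one. By shuffle regularization it has a limit $\Phi=\sum_w\Phi(w)w$ as $z\to1$.
For a nonempty word $w$ of length $k$ with $r$ letters $b$, the coefficient $\Phi(w)$ is a rational combination of $T$-values of weight $k$ and depth $r$. In particular it is real, and it is zero if $r=0$. The coefficients of $\mathbf A(e^{i\theta})$ are tame, and
\begin{equation}\label{A0}
\mathbf A(e^{i\theta})\big|_{\theta=0}=\Phi\,e^{i\varpi b}.
\end{equation}

\subsection{The posets attached to an index}\label{subsec:poset}

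A \emph{marked poset} is a finite poset in which some elements are marked. A linear extension gives a word: we list the elements in increasing order, writing $x$ for a marked element and $y$ for an unmarked one.
Let $\TT(X)$ be the sum of $\TT(w)$ over the words $w$ of all linear extensions of $X$, counted with multiplicity. By the shuffle product, $\TT(X\sqcup Y)=\TT(X)\TT(Y)$.

Suppose that an element $\rho$ of $X$ is chosen as a \emph{root}. We put
\[ F_X=\sum I_u\,I_v^*, \]
where the sum is over the linear extensions of $X$, and $u$ and $v$ are the words formed by the elements before and after $\rho$. In what follows, an element adjoined above or below $\rho$ is subject only to that relation and its consequences.

\begin{lemma}\label{lem:root}
{\rm(i)} Give $\rho$ the letter $e$ and adjoin a new root above (resp.\ below) $\rho$. Then $F_X$ is replaced by $U_eF_X$ (resp.\ $D_eF_X$).

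{\rm(ii)} Keep the root and adjoin an unmarked element below (resp.\ above) it. Then $F_X$ is multiplied by $\theta$ (resp.\ $\varpi-\theta$).

{\rm(iii)} If $\rho$ is maximal, then $F_X(\varpi)=\TT(X\setminus\{\rho\})$. If $\rho$ is minimal, then $F_X(0)=\TT(X\setminus\{\rho\})$.
\end{lemma}

\begin{proof}
(i) A new root above $\rho$ turns the term $I_uI_v^*$ into $\sum_{v=v'v''}I_{uev'}I^*_{v''}$. This sum vanishes at $0$, and its differential telescopes to $I_uI_v^*\omega_e$.
A new root below $\rho$ gives $\sum_{u=u'u''}I_{u'}I^*_{u''ev}$, which vanishes at $\varpi$ and has differential $-I_uI_v^*\omega_e$.

(ii) The word $u$ (resp.\ $v$) is shuffled with $y$, and $I_y=\theta$, $I_y^*=\varpi-\theta$.

(iii) We have $I_w(0)=I_w^*(\varpi)=0$ for every nonempty $w$. Moreover $I^*_v(0)=\TT(v)$, because $\sum_{v=v'v''}I_{v'}I_{v''}^*$ is constant by the same telescoping.
\end{proof}

\begin{definition}\label{def:poset}
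Let $\kk=(k_1,\ldots,k_r)$ be a nonempty index of weight $k$. Put $K_j=k_1+\cdots+k_j$ and $K_0=0$. For $\varepsilon\in\{0,1\}$, the marked poset $X_\varepsilon(\kk)$ is built as follows.
\begin{enumerate}
\item Take the elements $0,1,\ldots,k$. Call $t$ a \emph{peak} if $t\equiv\varepsilon\bmod2$, and a \emph{valley} otherwise. Each peak $t$ lies above its neighbours $t\pm1$.
\item Mark $K_0,K_1,\ldots,K_{r-1}$.
\item For each even $j$ and each peak $t$ with $K_{j-1}<t<K_j$, add an unmarked \emph{twin} $t'$ lying below both $t-1$ and $t+1$.
\item If $\varepsilon=1$, make the element $0$ unmarked and incomparable with all others.
\end{enumerate}
From this we form two posets $P(\kk)$ and $\PP(\kk)$.
\begin{itemize}
\item If $r$ is odd, both are of the form $X_\varepsilon(\kk)\setminus\{k\}$. We choose $\varepsilon$ so that $k$ is a valley for $P(\kk)$, and a peak for $\PP(\kk)$.
\item If $r$ is even, we choose $\varepsilon$ so that $k$ is a peak. Then $P(\kk)=X_\varepsilon(\kk)$, and $\PP(\kk)$ is obtained from it by putting $k$ below $k-1$ instead of above.
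\end{itemize}
We call the chosen $\varepsilon$ the \emph{parameter} of the poset, and set
\[ J(\kk)=\varpi^{\,k-\#P(\kk)}\,\TT(P(\kk)),\qquad \JJ(\kk)=\varpi^{\,k-\#\PP(\kk)}\,\TT(\PP(\kk)). \]
\end{definition}

Take $k$ as the root of $X_\varepsilon(\kk)$, and put $F^\varepsilon_\kk=\varpi^{-g}F_{X_\varepsilon(\kk)}$, where $g$ is the number of twins. For a tame function $f$ let
\[ \mu(f)=\frac1\varpi\int_0^\varpi f\,d\theta,\qquad Bf=U_y\bigl(\mu(f)-f\bigr). \]

\begin{lemma}\label{lem:rec}
We have $F^0_{(1)}=-\ell$ and $F^1_{(1)}=\varpi$. The functions $F^\varepsilon_{\kk\up}$ and $F^\varepsilon_{(\kk,1)}$ are obtained from $F_\kk^\varepsilon$ by the following operators.
\[
\begin{array}{|l|c|c|}\hline
 & \kk\to\kk\up & \kk\to(\kk,1)\\ \hline
k\text{ valley} & U_y & U_x\\ \hline
k\text{ peak},\ r\text{ odd} & D_y & D_x\\ \hline
k\text{ peak},\ r\text{ even} & B & D_x\\ \hline
\end{array}
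\]
Moreover, with $\varepsilon$ the parameter of $P(\kk)$ and of $\PP(\kk)$ respectively,
\begin{equation}\label{eval}
J(\kk)=\begin{cases}F_\kk^\varepsilon(0)&(r\text{ odd}),\\ \mu(F_\kk^\varepsilon)&(r\text{ even}),\end{cases}\qquad
\JJ(\kk)=\begin{cases}F_\kk^\varepsilon(\varpi)&(r\text{ odd}),\\ F_\kk^\varepsilon(\varpi)-\mu(F_\kk^\varepsilon)&(r\text{ even}).\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The initial values are $I^*_x=-\ell$ and $I_y+I_y^*=\varpi$. Every entry of the table other than $B$ is given by Lemma~\ref{lem:root}~(i).

In the remaining step the peak $k$ acquires a twin. Let $F$ be the function belonging to the index of weight $k-1$ which precedes $\kk$, and let $e$ be the letter of the element $k-1$, so that $F_\kk^\varepsilon=U_eF$.
Split the linear extensions of $X_\varepsilon(\kk\up)$ according to which of $k-1$ and $k+1$ comes first. In either case the four elements $k'$, $k-1$, $k+1$, $k$ form a chain, and Lemma~\ref{lem:root}~(i),~(ii) give
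\[ \varpi F^\varepsilon_{\kk\up}=(\varpi-\theta)\,U_e(\theta F)+\theta\,D_e\bigl((\varpi-\theta)F\bigr). \]
Thus $F^\varepsilon_{\kk\up}$ vanishes at $0$ and $\varpi$ and has second derivative $-F\omega_e/d\theta$. The function $BU_eF$ has the same properties, so the two agree.

For odd $r$, \eqref{eval} is Lemma~\ref{lem:root}~(iii). Let $r$ be even and $X=X_\varepsilon(\kk)$. By (i) and (iii) we have $\int_0^\varpi F_X\,d\theta=\TT(P(\kk))$.
The linear extensions of $P(\kk)$ and $\PP(\kk)$ together are those of the poset in which $k$ is isolated, and hence
\begin{equation}\label{sumP}
\TT(P(\kk))+\TT(\PP(\kk))=\varpi\,\TT(X\setminus\{k\})=\varpi F_X(\varpi).
\end{equation}
Dividing by $\varpi^{g+1}$ gives \eqref{eval}.
\end{proof}

The next lemma produces functions which satisfy almost the same recursion. Let $\cI_0$ be the set of nonempty indices $(k_1,\ldots,k_r)$ with $k_j\ge2$ for all even $j<r$.

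\begin{lemma}\label{lem:G}
Let $\cI$ be $\cI_0$ or the set of all nonempty indices. Let $f_\kk=C_\kk+iS_\kk$ $(\kk\in\cI)$ be tame functions, with $C_\kk$ and $S_\kk$ real, such that for $r=\dep\kk$
\begin{equation}\label{hyp}
\begin{gathered}
f_{(1)}=-\ell+i\varpi,\qquad f_{\kk\up}(0)\in\R,\qquad f_\kk(\varpi)\in i^r\R,\\
f_{\kk\up}'=if_\kk,\qquad f'_{(\kk,1)}=-\frac{f_\kk}{\sin\theta}\quad\text{if $r$ is odd}.
\end{gathered}
\end{equation}
Define $G^\varepsilon_\kk$ by the table
\[
\begin{array}{|l|c|c|}\hline
 & |\kk|\text{ peak} & |\kk|\text{ valley}\\ \hline
r\text{ odd} & S_\kk & C_\kk\\ \hline
r\text{ even} & C_\kk(0)-C_\kk & S_\kk\\ \hline
\end{array}
\]
Then $G^\varepsilon_{(1)}=F^\varepsilon_{(1)}$, and the $G^\varepsilon_\kk$ satisfy the recursion of Lemma~\ref{lem:rec}, except possibly at the steps $\kk\to(\kk,1)$ with $r$ even.
If $F$ is replaced by $G$, the two right-hand sides in \eqref{eval} become
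\[ C_\kk(0)\qquad\text{and}\qquad(-1)^{[(r-1)/2]}\,i^{-r}f_\kk(\varpi). \]
\end{lemma}

\begin{proof}
The initial values are clear. By \eqref{hyp}, $S_{\kk\up}(0)=0$, while $C_\kk(\varpi)=0$ for odd $r$ and $S_\kk(\varpi)=0$ for even $r$. For odd $r$ we therefore have
\begin{alignat*}{2}
U_yC_\kk&=S_{\kk\up},&\qquad U_xC_\kk&=C_{(\kk,1)}(0)-C_{(\kk,1)},\\
D_yS_\kk&=C_{\kk\up},& D_xS_\kk&=S_{(\kk,1)}.
\end{alignat*}
For even $r$ we have $U_yS_\kk=C_{\kk\up}(0)-C_{\kk\up}$. We also have $\varpi\mu(C_\kk)=S_{\kk\up}(\varpi)-S_{\kk\up}(0)=0$, so that
\[ \mu\bigl(C_\kk(0)-C_\kk\bigr)=C_\kk(0),\qquad B\bigl(C_\kk(0)-C_\kk\bigr)=U_yC_\kk=S_{\kk\up}. \]
These are the six steps claimed. The first expression in \eqref{eval} becomes $C_\kk(0)$. The second becomes $S_\kk(\varpi)=-if_\kk(\varpi)$ for odd $r$, and $-C_\kk(\varpi)=-f_\kk(\varpi)$ for even $r$.
\end{proof}

\subsection{A relation involving zigzag series}\label{subsec:zigzag}

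For $\kk\in\cI_0$ and $|z|<1$, put
\[ Z(\kk;z)=2^r\sum_{\substack{m_1<m_2>m_3<m_4>\cdots\\ m_j>0,\ m_j\equiv j\bmod2}}\frac{z^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}. \]
When $r\ge2$, each odd variable is smaller than an adjacent even one. Summing over the odd variables therefore costs at most a factor $(1+\log m_j)^2$ for each even $j$.
This shows that the series converges. It converges absolutely on $|z|\le1$ if $\kk\ne(1)$ and $k_j\ge2$ for all even $j\le r$.
In that case let $Z(\kk)=Z(\kk;1)$, and let $\ZZ(\kk)$ be the same series with $(-1)^{[(m_r-1)/2]}$ in place of $z^{m_r}$.

For $r\le2$ we have $Z=T$ and $\ZZ=\TT$. In depth three,
\begin{align*}
Z(k_1,k_2,k_3)&=T(k_1,k_2)T(k_3)-T(k_1,k_2,k_3)\qquad(k_3\ge2),\\
\ZZ(k_1,k_2,k_3)&=T(k_1,k_2)\TT(k_3)+\TT(k_1,k_2,k_3).
\end{align*}

\begin{theorem}\label{thm:zigzag}
Let $\kk\neq(1)$ be an index of depth $r\ge1$ and weight $k$ such that $k_j\ge2$ for all even $j$, and put $d=\#P(\kk)-k$, $\tilde d=\#\PP(\kk)-k$. Then
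\[ \Bigl(\frac\pi2\Bigr)^{d}Z(\kk)=\TT(P(\kk)),\qquad \Bigl(\frac\pi2\Bigr)^{\tilde d}\,\ZZ(\kk)=\TT(\PP(\kk)). \]
Each linear extension contributes to the right-hand side exactly one multiple $\TT$-value, and its co-depth is at most $r$.
\end{theorem}

When there are no twins, the linear extensions are alternating permutations.

\begin{cor}\label{cor:alt}
Let $\kk$ have weight $k\ge2$. Suppose that $k_j=2$ for all even $j$, and that $k_j$ is even for all odd $j<r$.
For a permutation $\sigma_0>\sigma_1<\sigma_2>\cdots$ of $\{1,\ldots,k\}$, let $w_\sigma$ be the word of length $k$ which has $x$ at the places $\sigma_{K_0},\ldots,\sigma_{K_{r-1}}$ and $y$ elsewhere. Then
\[ \sum_\sigma\TT(w_\sigma)=\begin{cases} Z(\kk)&(r\text{ odd},\ k\text{ odd}),\\ \ZZ(\kk)&(r\text{ odd},\ k\text{ even}),\\ Z(\kk)+\ZZ(\kk)&(r\text{ even}).\end{cases} \]
\end{cor}

\begin{example}
i) The case $r=1$ of the corollary is \eqref{KT}. The posets of depth one with parameter $1$ give the classical value $\EE_n\varpi^{n+1}/n!$ of $T(n+1)$ for odd $n$ and of $\TT(n+1)$ for even $n$. Here $\EE_n$ is the number of down-up permutations of $n$ letters.

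ii) The corollary for $\kk=(2,2,1)$ and $\kk=(4,2)$ reads
\begin{align*}
Z(2,2,1)&=12\,\TT(1,4)+4\,\TT(2,3),\\
T(4,2)+\TT(4,2)&=2\,\TT(2,1,2,1)+3\,\TT(2,1,1,2)+6\,\TT(1,2,2,1)\\
&\quad+8\,\TT(1,2,1,2)+12\,\TT(1,1,3,1)\\
&\quad+14\,\TT(1,1,2,2)+16\,\TT(1,1,1,3).
\end{align*}
The coefficients add up to $\EE_5=16$ and $\EE_6=61$.

iii) In $\PP(1,2,1)$ the elements $0,1,3$ are marked. The element $0$ lies above $1$, while $2$ lies above, and its twin below, both $1$ and $3$. The five linear extensions give
\[ \frac\pi2\,\ZZ(1,2,1)=3\,\TT(4,1)+2\,\TT(3,2). \]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:zigzag} and Corollary~\ref{cor:alt}]
Termwise differentiation shows that the functions $Z(\kk;z)$ $(\kk\in\cI_0)$ satisfy \eqref{dA}, with one change. If $\kk$ has even depth and $(\kk,1)\in\cI_0$, then
\[ \frac d{dz}Z(\kk,1;z)=\frac{2\bigl(Z(\kk)-Z(\kk;z)\bigr)}{1-z^2}, \]
because $\sum_{m<n,\ m\text{ odd}}z^{m-1}=(1-z^n)/(1-z^2)$ for even $n$.
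So they continue to the upper half plane, and we may put $f_\kk(\theta)=Z(\kk;e^{i\theta})$.
On the unit circle $dz/z=i\omega_y$ and $2dz/(1-z^2)=-\omega_x$. Hence the $f_\kk$ are tame and satisfy the differential equations in \eqref{hyp}.
The value $f_{\kk\up}(0)$ is real by absolute convergence. Also $f_\kk(\varpi)\in i^r\R$, since $Z(\kk;z)$ has real coefficients and only exponents congruent to $r$ modulo $2$. Thus Lemma~\ref{lem:G} applies.

Consider an exceptional step $\kk\to(\kk,1)$ inside $\cI_0$, with $\kk$ of even depth. The displayed formula gives
\[ C_{(\kk,1)}'=-\frac{C_\kk(0)-C_\kk}{\sin\theta},\qquad S'_{(\kk,1)}=\frac{S_\kk}{\sin\theta}. \]
We have $C_{(\kk,1)}(\varpi)=0$, and $S_{(\kk,1)}(0)=0$ because $Z(\kk,1;z)$ converges absolutely at $z=1$. Therefore
\[ C_{(\kk,1)}=D_x\bigl(C_\kk(0)-C_\kk\bigr),\qquad S_{(\kk,1)}=U_xS_\kk, \]
and the recursion holds at these steps too. It follows that $G^\varepsilon_\kk=F^\varepsilon_\kk$ for all $\kk\in\cI_0$.
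For $\kk$ as in the theorem, the last part of Lemma~\ref{lem:G} now gives $J(\kk)=Z(\kk)$ and $\JJ(\kk)=\ZZ(\kk)$.

It remains to see that every word begins with $y$, that is, that no marked element is minimal. Since $\kk\ne(1)$ and $k_2\ge2$ if $r\ge2$, every marked peak has a neighbour below it in the poset.
A marked valley $K_j$ has $1\le j<r$. If $j'$ is the even one of $j$ and $j+1$, then $k_{j'}\ge2$, so $K_j$ has a neighbouring peak strictly between $K_{j'-1}$ and $K_{j'}$. The twin of that peak lies below $K_j$.

Under the assumptions of the corollary, $K_0,\ldots,K_{r-1}$ are even. Hence $X_0(\kk)$ has no twins, and $\sum_\sigma\TT(w_\sigma)=\TT(X_0(\kk)\setminus\{k\})$. The corollary follows from the theorem, combined with \eqref{sumP} when $r$ is even.
\end{proof}

\subsection{A formula for an arbitrary index}\label{subsec:all}

We now remove the condition on the index and evaluate the $T$- and $\TT$-values themselves. Words beginning with $x$ may occur, and they are rewritten by \eqref{reg}.
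Recall that $\tan X=\sum_{j\ge0}\EE_{2j+1}X^{2j+1}/(2j+1)!$ (see \cite{St}). For $j\ge0$ put
\[ \gamma(j,0)=\delta_{j,0},\qquad \gamma(j,1)=\frac{\EE_{2j+1}}{(2j+1)!}\,\varpi^{2j}. \]
By a \emph{splitting} of $\kk$ we mean a way of writing
\[ \kk=(\{1\}^{2j_1},\vv_1,\{1\}^{2j_2},\vv_2,\ldots,\{1\}^{2j_s},\vv_s)\qquad(s\ge1,\ j_\nu\ge0), \]
where the indices $\vv_\nu$ are nonempty and $\vv_1,\ldots,\vv_{s-1}$ have even depth.

\begin{theorem}\label{thm:all}
For every admissible index $\kk$,
\begin{equation}\label{allT}
T(\kk)=\sum\ \prod_{\nu=1}^s(-1)^{[(\dep\vv_\nu-1)/2]}\,\gamma(j_\nu,\varepsilon_\nu)\,J(\vv_\nu),
\end{equation}
where the sum is over the splittings of $\kk$ and $\varepsilon_\nu$ is the parameter of $P(\vv_\nu)$.
For every index $\kk$ of depth $r\ge1$, the number $(-1)^{[(r-1)/2]}\,\TT(\kk)$ is given by the same sum, with $\JJ(\vv_s)$ in place of $J(\vv_s)$ and with $\varepsilon_s$ the parameter of $\PP(\vv_s)$.
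\end{theorem}

The number $\varpi\gamma(j,1)$ is $\TT$ of an unmarked zigzag poset with $2j+1$ elements. So every nonzero term of \eqref{allT} is $\pm\varpi^{-d}\,\TT(X)$, where $d\ge0$ and $X$ is an explicit disjoint union with at most $\dep\kk$ marked elements.
After multiplication by a power of $\pi/2$, the theorem is thus a linear relation whose coefficients are signed counts of linear extensions.

\begin{example}
i) We have $T(2,1,2)=J(2,1)J(2)-J(2,1,2)$. Here $J(2)=\varpi^2$ and $J(2,1)=2\,\TT(xyy)$, and \eqref{reg} leads to
\begin{align*}
T(2,1,2)&=3\,\TT(4,1)+3\,\TT(3,2)+6\,\TT(2,3)+12\,\TT(1,4)\\
&\quad-2\varpi^2\bigl(\TT(2,1)+\TT(1,2)\bigr).
\end{align*}

ii) The index $(1,1,2)$ has three splittings. Since $\TT(3)=\varpi^3/2$, we find
\begin{align*}
T(1,1,2)&=-J(1,1,2)+J(1,1)J(2)+\gamma(1,1)J(2)\\
&=\Bigl(\frac12-\frac12+\frac13\Bigr)\varpi^4=\frac{\pi^4}{48}.
\end{align*}
\end{example}

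\begin{proof}[Proof of Theorem~\ref{thm:all}]
By \eqref{dA}, Lemma~\ref{lem:G} applies to $f_\kk(\theta)=A(\kk;e^{i\theta})$ on the set of all nonempty indices. This time $f'_{(\kk,1)}=-f_\kk/\sin\theta$ also in even depth. For an index $\uu$ put
\[ c^0(\uu)=C_\uu(0),\qquad c^1(\uu)=\varpi^{-1}S_{(\uu,1)}(0), \]
so that $c^0(\emptyset)=c^1(\emptyset)=1$. At an exceptional step we have
\begin{alignat*}{2}
G^\varepsilon_{(\kk,1)}&=D_xC_\kk=c^0(\kk)F^0_{(1)}-D_xG_\kk^\varepsilon&\qquad&(|\kk|\text{ peak}),\\
G^\varepsilon_{(\kk,1)}&=S_{(\kk,1)}(0)-U_xS_\kk=c^1(\kk)F^1_{(1)}-U_xG_\kk^\varepsilon&&(|\kk|\text{ valley}).
\end{alignat*}
We claim that
\begin{equation}\label{GF}
G_\kk^\varepsilon=\sum_{\kk=(\uu,\vv)}(-1)^{[(\dep\vv-1)/2]}\,c^{\varepsilon'}(\uu)\,F_\vv^{\varepsilon'},
\end{equation}
where $\uu$ has even depth and may be empty, $\vv$ is nonempty, and $\varepsilon'\equiv\varepsilon+|\uu|\bmod2$.
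This holds for $\kk=(1)$. Since $|\vv|-\varepsilon'\equiv|\kk|-\varepsilon$ and $\dep\vv\equiv\dep\kk$ modulo $2$, Lemma~\ref{lem:rec} assigns the same operators to $(\vv,\varepsilon')$ as to $(\kk,\varepsilon)$.
Hence \eqref{GF} is preserved by every ordinary step. At an exceptional step the old terms change sign, as $(-1)^{[(\dep\vv-1)/2]}$ does, and the term with $\vv=(1)$ is added. The claim follows by induction.

Now evaluate \eqref{GF} as in \eqref{eval}. By Lemma~\ref{lem:G} we obtain, for every nonempty $\kk$,
\begin{align}
c^0(\kk)&=\sum_{\kk=(\uu,\vv)}(-1)^{[(\dep\vv-1)/2]}\,c^{\varepsilon'}(\uu)\,J(\vv),\label{rec1}\\
(-1)^{[(r-1)/2]}\,\TT(\kk)&=\sum_{\kk=(\uu,\vv)}(-1)^{[(\dep\vv-1)/2]}\,c^{\varepsilon'}(\uu)\,\JJ(\vv),\label{rec2}
\end{align}
where $\varepsilon'$ is the parameter of $P(\vv)$ in \eqref{rec1} and of $\PP(\vv)$ in \eqref{rec2}.

It remains to express $c^1$ by $c^0$. Let $\uu_0$ be admissible or empty, and let $w$ be its word in $a,b$. By \eqref{A0},
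\[ \sum_{n\ge0}f_{(\uu_0,\{1\}^n)}(0)\,X^n=e^{i\varpi X}\sum_{n\ge0}\Phi(wb^n)X^n. \]
The last sum has real coefficients, so the imaginary part of the left-hand side is $\tan(\varpi X)$ times its real part. Comparing coefficients gives the case $\varepsilon=1$ of
\begin{equation}\label{rec3}
c^\varepsilon(\uu)=\sum_{\uu=(\uu',\{1\}^{2j})}\gamma(j,\varepsilon)\,c^0(\uu'),
\end{equation}
and the case $\varepsilon=0$ is trivial. Starting from \eqref{rec1} or \eqref{rec2}, we substitute \eqref{rec3} and \eqref{rec1} alternately until the index is exhausted. This produces the sum over all splittings.
Since $c^0(\kk)=T(\kk)$ for admissible $\kk$, the proof is complete.
\end{proof}

\section{Relations between the depth and the co-depth}\label{sec:depth}

Let $\cC_{k,r}$ be the $\Q$-vector space spanned by the multiple $\TT$-values of weight $k$ and co-depth at most $r$, with $\cC_{0,r}=\Q$.
Let $\cD_{k,r}$ be the space spanned by the products $\pi^j\xi_1\cdots\xi_s$ $(j,s\ge0)$, where the $\xi_\nu$ are multiple $T$- or $\TT$-values whose weights add up to $k-j$ and whose depths add up to at most $r$.
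We have $\pi\in\cC_{1,0}$, and $\cC_{k,r}\,\cC_{k',r'}\subset\cC_{k+k',r+r'}$ by the shuffle product.

By Theorem~\ref{thm:all}, multiplication by some $\pi^d$ maps $\cD_{k,r}$ into $\cC_{k+d,r}$. The exponent given there grows with the weight. In fact a small exponent depending only on $r$ is enough.

\begin{theorem}\label{thm:dual}
For all $k,r\ge0$,
\[ \cC_{k,r}\subset\cD_{k,r}\qquad\text{and}\qquad \pi^{[r/4]}\,\cD_{k,r}\subset\cC_{k+[r/4],\,r}. \]
In particular $\cC_{k,r}=\cD_{k,r}$ for $r\le3$. Thus every multiple $T$- or $\TT$-value of weight $k$ and depth $r\le3$ is a rational linear combination of multiple $\TT$-values of weight $k$ and depth at least $k-r$.
\end{theorem}

The first inclusion is essentially in \cite{U1}, in the language of log-tangent integrals; the new assertion is the second.
Equation \eqref{path} below is the generating series form of the path composition formula of Umezawa and Hirose (see \cite[Theorem~2.6]{KT2}). The series $\Phi^{-1}e^{-2\pi ia}\Phi$ is the analogue of the one which Hirose \cite{H} used for symmetric multiple zeta values.

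\begin{proof}
Put $\cE_{k,r}=\pi^{-[r/4]}\cC_{k+[r/4],r}$. These spaces increase with $r$, contain $\cC_{k,r}$, and satisfy $\cE_{k,r}\,\cE_{k',r'}\subset\cE_{k+k',r+r'}$.
We say that a series in $a,b$ is \emph{of type $\cC$} if the coefficient of each word of length $k$ with $r$ letters $b$ lies in $\cC_{k,r}+i\,\cC_{k,r}$. The types $\cD$ and $\cE$ are defined in the same way.
The series of each type form a ring, which contains the inverse and the logarithm of each of its elements with constant term $1$.

Let $\mathbf T(x,y)=\sum_w\TT(w)w$, the sum being over all words in $x,y$. We compute $\mathbf A(i)$ along two paths.
Along $z=i\tan(\theta/2)$ we have $d\mathbf A=\mathbf A(a\omega_x+ib\omega_y)$, with the value $e^{i\varpi a}$ at $\theta=0$.
Along $z=e^{i\theta}$ we have $d\mathbf A=\mathbf A(-b\omega_x+ia\omega_y)$, with the value \eqref{A0} at $\theta=0$. Hence
\begin{equation}\label{path}
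e^{i\varpi a}\,\mathbf T(a,ib)=\Phi R,\qquad\text{where}\quad R=e^{i\varpi b}\,\mathbf T(-b,ia).
\end{equation}
The exponentials, $\Phi$ and $\mathbf T(a,ib)$ are of type $\cD$. Therefore so is $\mathbf T(-b,ia)$, and this is the first inclusion.

The series $R$ is of type $\cC$. For the second inclusion it is enough to prove that $\Phi$ is of type $\cE$, because then $\mathbf T(a,ib)$ is of type $\cE$ by \eqref{path}, and the spaces $\cE_{k,r}$ are compatible with products.
Denote the substitution $b\mapsto-b$ by a superscript $-$. Applying it together with complex conjugation to \eqref{path}, we get $e^{-i\varpi a}\mathbf T(a,ib)=\Phi^-\overline R^{\,-}$. Consequently
\begin{equation}\label{N}
N:=(\Phi^-)^{-1}e^{-\pi ia}\Phi=\overline R^{\,-}R^{-1}
\end{equation}
is of type $\cC$. So is
\begin{equation}\label{logN}
\log(N^-N)=\log\bigl(\Phi^{-1}e^{-2\pi ia}\Phi\bigr)=-2\pi i\,\Phi^{-1}a\,\Phi .
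\end{equation}
Let $\Phi_r$ be the part of $\Phi$ of degree $r$ in $b$, so that $\Phi_0=1$. We assume that $\Phi_0,\ldots,\Phi_{r-1}$ are of type $\cE$, and prove the same for $\Phi_r$.

\emph{The case of odd $r$.} The part of degree $r$ of the equation $e^{-\pi ia}\Phi=\Phi^-N$ shows that $e^{-\pi ia}\Phi_r+\Phi_re^{-\pi ia}$ is of type $\cE$.
The coefficient of a word $w$ in this series is $2\Phi_r(w)$ plus $\Q(i)$-multiples of numbers $\pi^j\Phi_r(w')$, where $w'$ is shorter than $w$ by $j\ge1$ letters. Induction on the length gives the assertion.

\emph{The case of even $r\ge4$.} Let $\kk$ be admissible of weight $k$ and depth $r$, and let $w$ be its word. The coefficient of $wa$ in $\Phi^{-1}a\Phi$ is $\sum_{wa=uav}\Phi^{-1}(u)\Phi(v)$, and it lies in $\pi^{-1}\cC_{k+1,r}\subset\cE_{k,r}$ by \eqref{logN}.
Each $u$ in this sum begins with $b$. If $v$ is nonempty and $\Phi(v)\ne0$, then $v$ contains $b$ as well, so the term lies in $\cE_{k,r}$ by the induction hypothesis.
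The term with $v$ empty is $\Phi^{-1}(w)$, which for the same reason is congruent to $-\Phi(w)=-T(\kk)$ modulo $\cE_{k,r}$.
Hence $T(\kk)\in\cE_{k,r}$, and all coefficients of $\Phi_r$ are rational combinations of such values.

\emph{The case $r=2$.} Here $\cE_{k,2}=\cC_{k,2}$. We show by induction on $k\ge3$ that all double $T$-values of weight $k$ lie in this space.
As $\Phi_0$, $\Phi_1$ and $R$ are of type $\cC$, equation \eqref{path} shows that the part of $\mathbf T(a,ib)$ of degree two in $b$ differs from $e^{-i\varpi a}\Phi_2e^{i\varpi a}$ by a series of type $\cC$.
Take the coefficient of $ba^{p-1}ba^{q-1}$ with $p+q=k$ and $q\ge2$. The coefficients of $\Phi_2$ at shorter words are covered by the induction hypothesis, and we are left with
\[ T(p,q)+\TT(p,q)\in\cC_{k,2}. \]
By the case $r=1$, the numbers $T(k)$ and $T(j)T(k-j)$ also lie in $\cC_{k,2}$. The following lemma therefore finishes the proof.
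\end{proof}

\begin{lemma}\label{lem:double}
Let $k\ge3$, and let $V$ be the $\Q$-vector space spanned by $T(k)$, the products $T(j)T(k-j)$ $(2\le j\le k-2)$, and the sums $T(p,q)+\TT(p,q)$ $(p+q=k,\ p\ge1,\ q\ge2)$. Then $V$ contains every double $T$-value of weight $k$.
\end{lemma}

The proof rests on a doubling identity of the kind used for alternating Euler sums in \cite{BBV}.

\begin{proof}
Put $n=k-2$. For a homogeneous $H\in\Q[t_1,t_2]$ of degree $n$ which is divisible by $t_2$, let
\[ \tau(H)=\iint_{t_1>t_2>0}\frac{H\,dt_1dt_2}{\sinh t_1\sinh t_2},\qquad \tilde\tau(H)=\iint_{t_1>t_2>0}\frac{H\,dt_1dt_2}{\cosh t_1\cosh t_2}. \]
Both integrals converge absolutely. For $H=(t_1-t_2)^{p-1}t_2^{q-1}/((p-1)!\,(q-1)!)$, expansion into geometric series gives $\tau(H)=T(p,q)$ and $\tilde\tau(H)=\TT(p,q)$. Hence $\tau(H)+\tilde\tau(H)\in V$ for all $H$.

From $\sinh2t_1+\sinh2t_2=2\sinh(t_1+t_2)\cosh(t_1-t_2)$ we get
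\[ \frac1{\sinh t_1\sinh t_2}-\frac1{\cosh t_1\cosh t_2}=\frac{2}{\sinh(t_1+t_2)}\Bigl(\frac1{\sinh2t_1}+\frac1{\sinh2t_2}\Bigr). \]
Suppose that $H$ is divisible by $t_2(t_1+t_2)$. Multiply the identity by $H$ and integrate over $t_1>|t_2|$.
In the first term on the right substitute $(u_1,u_2)=(2t_1,t_1+t_2)$, which maps the domain onto $u_1>u_2>0$.
In the second substitute $(u_1,u_2)=(t_1+t_2,2t_2)$, which maps it, up to a null set, onto the union of $u_1>u_2>0$ and $u_1>0>u_2$. With
\[ H_0=H(t_1,-t_2),\qquad H_1=H\Bigl(\frac{t_1}2,\,t_2-\frac{t_1}2\Bigr),\qquad H_2=H\Bigl(t_1-\frac{t_2}2,\,\frac{t_2}2\Bigr), \]
each of which is divisible by $t_2$, the result is
\begin{align*}
&\tau(H)-\tilde\tau(H)-\tau(H_0)-\tilde\tau(H_0)\\
&\qquad=\tau(H_1)+\tau(H_2)-\int_0^\infty\!\!\int_0^\infty\frac{H(u_1+u_2/2,\,-u_2/2)}{\sinh u_1\sinh u_2}\,du_1du_2.
\end{align*}
The last numerator is divisible by $u_1u_2$, so that integral is a rational combination of the products $T(j)T(k-j)$. Therefore
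\begin{equation}\label{doubling}
\tau(2H-H_1-H_2)\in V.
\end{equation}

Identify $H$ with $h(t)=H(1+t,t)$. The domain of $\tau$ becomes the $n$-dimensional space $W$ of polynomials of degree at most $n$ with $h(0)=0$.
Divisibility by $t_1+t_2$ becomes the condition $h(-1/2)=0$, which defines a hyperplane $W_0\subset W$. Then \eqref{doubling} says that $\tau(\Delta h)\in V$ for $h\in W_0$, where
\[ (\Delta h)(t)=2h(t)-h\Bigl(\frac{t-1}2\Bigr)-h\Bigl(\frac t2\Bigr). \]
On a polynomial of degree $m\ge1$, the operator $\Delta$ multiplies the leading coefficient by $2-2^{1-m}\ne0$. So $\Delta W_0$ is again a hyperplane of $W$. Moreover $\int_{-1}^0\Delta h\,dt=0$ for every $h$.

Now take $h_*(t)=(1+2t)^n-1\in W$. Its integral over $[-1,0]$ is negative, and hence $W=\Delta W_0\oplus\Q h_*$.
The weighted sum formula $\sum_{q=2}^{k-1}2^{q-1}T(k-q,q)=(k-1)T(k)$, valid for all $k\ge3$ by \cite[Theorem~3.2]{KT1}, gives
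\[ \tau(h_*)=n!\sum_{q=2}^{k-1}2^{q-1}T(k-q,q)=(k-1)!\,T(k)\in V. \]
Thus $\tau(W)\subset V$. This proves the lemma, and with it Theorem~\ref{thm:dual}.
\end{proof}

\begin{remark}
i) By Theorem~\ref{thm:dual}, the spaces $\sum_k\cC_{k,r}$ and $\sum_k\cD_{k,r}$ generate the same $\Q[\pi,\pi^{-1}]$-module for every $r$.
So, up to powers of $\pi$, a value can be written with co-depth less than $r$ exactly when it can be written through $T$- and $\TT$-values of total depth less than $r$.

ii) We do not know whether $\cC_{k,r}=\cD_{k,r}$ for all $k$ when $r\ge4$. The only division by $\pi$ in the proof is made in \eqref{logN}, for even $r\ge4$. To avoid it by the present method one would need an analogue of Lemma~\ref{lem:double} in those depths.
\end{remark}

\end{document}
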